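\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\tS}{\tilde S}
\newcommand{\rat}{\dashrightarrow}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}

\title{Rational maps from covers of very general hypersurface sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Y\to X$ be any generically finite cover of a smooth projective threefold with $q(Y)=0$, and let $\tS$ be the preimage of a very general section of $X$ of degree $d\ge5$. We prove that a dominant rational map from $\tS$ to a non-rational surface is an intermediate cover or extends to $Y$. We also treat targets of positive geometric genus in every dimension. Lee and Pirola proved results of this kind for double covers and expected them for Galois covers.
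\end{abstract}
\maketitle

A variety of general type dominates only finitely many varieties of general type of its own dimension, up to birational equivalence \cite{Ma,HM1}. For a very general variety one hopes to list all the targets that are not rationally connected. Guerra and Pirola \cite{gp} conjectured that for a very general hypersurface of general type the only such target is the hypersurface itself. Lee and Pirola \cite{lp} proved this for surfaces. See \cite{ccr} for complete intersection surfaces and \cite{llz} for morphisms in higher dimension. Lee and Pirola then found surfaces with exactly one further target.

\begin{theorem}\label{old} \emph{(\cite[Theorem 2.7]{lp3})}
Let $S\subset\bP^3$ be a very general surface of degree $d\ge7$, and let $\tS$ be its double cover branched along a very general quadric. A surface dominated by $\tS$ is rational, or birational to $S$ or to $\tS$.
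\end{theorem}

Their main tool is the irreducibility of the monodromy on the anti-invariant vanishing cohomology of a double cover. It also handles targets with $p_g>0$ in any dimension \cite[Theorem 2.2]{lp3}. For curves it has been carried over to cyclic covers by Alexandrou \cite{Al}. Lee and Pirola expected that for a Galois cover, too, only the intermediate covers would appear.

\medskip

We treat arbitrary covers. Let $X$ be a smooth projective variety of dimension $n+1\ge2$ and let $A$ be a very ample divisor. Let $\pi:Y\to X$ be any surjective generically finite morphism with $Y$ smooth and projective. Let $S\in|dA|$ be very general and put $\tS=\pi^{-1}(S)$. We call a dominant rational map $f:\tS\rat Z$ \emph{intermediate} if $\bC(S)\subset f^*\bC(Z)$. If $\pi$ is Galois, this says that $f$ is birationally the quotient by a subgroup of the Galois group. We say that $f$ \emph{extends} if it is the restriction of a rational map $Y\rat Z$.

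\begin{theorem}\label{A} \emph{(=Theorem~\ref{forms})}
Let $d\ge n+3$ and $\dim Z=n$. Either $f$ is intermediate, or every form in $f^*H^0(K_Z)$ is the restriction of a holomorphic $n$-form on $Y$. If $h^{j,0}(Y)=0$ for $0<j<n$, then $f$ is intermediate, or $f$ extends, or $p_g(Z)=0$.
\end{theorem}

For surfaces we can also settle the case $p_g(Z)=0$. This is our main result.

\begin{theorem}\label{B} \emph{(=Theorem~\ref{surface})}
Let $n=2$, $d\ge5$ and $q(Y)=0$. If $Z$ is a non-rational surface, then every dominant rational map $f:\tS\rat Z$ is intermediate or extends.
\end{theorem}

Nothing is assumed on the degree, the Galois group or the branch locus of $\pi$, and the bound on $d$ does not depend on $\pi$. In particular Theorem~\ref{old} holds for $d\ge5$ and every smooth branch surface. Moreover, the subgroup lattice of any finite group is the lattice of non-rational subfields of the function field of some surface (Corollary~\ref{examples}). The case $Y=X$ carries the theorem of \cite{lp} from $\bP^3$ to every regular threefold.

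We do not settle targets with $p_g=0$ when $n\ge3$, and we do not know how to remove the hypothesis $q(Y)=0$ from Theorem~\ref{B}. Also, \cite[Theorem 2.2]{lp3} allows some very ample divisors that are not of the form $dA$ with $d\ge n+3$. On projective space the two ranges of degrees agree.

\medskip

From \cite{gp,lp,lp3} we keep the division into the cases $p_g>0$ and $p_g=0$, and the use of a bound on the moduli of the target. We replace their monodromy argument and their count of curves by two degenerations. In Section 1, $S$ acquires a point of multiplicity $n+3$ at a place where the cover is trivial. The positivity of the Hodge bundle forces some form of $Z$ to survive in the vanishing cohomology of this point. In Section 2, $S$ breaks into two components. We show that the pluricanonical forms of $Z$ acquire no pole along the double curve, and deduce that $f$ extends.

\medskip

The ground field is $\bC$.

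\section{Coverings and vanishing cohomology}

\subsection{Coverings}\label{setup}
We keep the notation above, with $d\ge n+3$. Put $V=H^0(X,dA)$ and $B=|dA|$. We use the same letter for a section on $X$ and its pull-back to $Y$. Any four points of $X$ impose independent conditions on $V$, and $V$ generates $(n+3)$-jets. For general $b=[F]\in B$ the divisor $\tS_b=\{F=0\}\subset Y$ is smooth and irreducible. We assume $\dim Z=n$.

A point is \emph{very general} if it is generic over a countable algebraically closed field of definition of the data chosen before it. Let $k_0$ be such a field for $X,A,Y,\pi$. A map $f:\tS_b\rat Z$ with $b$ very general is a $k_0$-generic member of a family whose base dominates $B$. Cut this base by general hyperplanes through the given point. We obtain an irreducible variety $B'$, \'etale over $B$, smooth projective families $\cS$ and $\cZ$ over $B'$, and a rational map
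\[
f:\cS\rat\cZ
\]
that is dominant on each fibre. Here $\cS$ is the pull-back of the family of the $\tS_b$. The very general members of this family are conjugate to the given map under $\mathrm{Aut}(\bC/k_0)$. It therefore suffices to prove our theorems for one of them, and we may replace $B'$ by open subsets and finite covers.

\begin{lemma}\label{regular}
Let $\cZ\to T$ be a weakly semistable family \cite{AK} of relative dimension $n$, for instance a semistable family over a curve. Let $\cW\to T$ be smooth and let $\phi:\cW\rat\cZ$ be a dominant meromorphic map over $T$. Then $\phi^*$ takes sections of $\omega_{\cZ/T}^{m}$ to holomorphic sections of $(\Omega^n_{\cW/T})^{\otimes m}$.
\end{lemma}

\begin{proof}
It is enough to check this in codimension one, where $\phi$ is holomorphic. The sheaf $\omega_{\cZ/T}$ consists of relative logarithmic $n$-forms, and these pull back to relative logarithmic forms. Since $\cW\to T$ is smooth, the latter are holomorphic.
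\end{proof}

\begin{lemma}\label{residues}
We have $h^{j,0}(\tS_b)=h^{j,0}(Y)$ for $j<n$. The space $H^0(K_{\tS_b})$ is the orthogonal direct sum of $H^0(\Omega^n_Y)$ and of the space of residues $\Res(\sigma/F)$, $\sigma\in H^0(K_Y+d\pi^*A)$.
\end{lemma}

\begin{proof}
By Kawamata--Viehweg vanishing, $H^j(\cO_Y)\to H^j(\cO_{\tS_b})$ is bijective for $j<n$ and injective for $j=n$, and the residues have codimension $h^1(K_Y)=h^{n,0}(Y)$. Residues are killed by the Gysin map, so they are orthogonal to forms from $Y$.
\end{proof}

\subsection{Affine hypersurfaces}
Put $k=n+3$. Let $P\in\bC[z_1,\dots,z_{n+1}]$ be very general of degree $k$. Let $T^\circ=\{P=0\}$, let $T$ be its projective closure, and put $T_\infty=T\setminus T^\circ$ and $\omega_P=\Res(dz/P)$.

\begin{lemma}\label{tail}
Let $Q\neq0$ be a polynomial of degree at most $k-2$. If $Q\omega_P$ is the pull-back of a rational form by a generically finite dominant map $g:T\rat W$, then $g$ is birational.
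\end{lemma}

\begin{proof}
We first show that $Q\omega_P$ is not exact. In terms of polynomial forms,
\[
H^n(T^\circ,\bC)=\Omega^{n+1}/(P\,\Omega^{n+1}+dP\wedge d\Omega^{n-1}).
\]
Let $P_k$ be the leading form of $P$ and let $E$ be the Euler field. A homogeneous $n$-form $\gamma$ of weight $w$ satisfies
\[
w\,dP_k\wedge\gamma=dP_k\wedge d\iota_E\gamma+kP_k\,d\gamma .
\]
By induction on the degree, $H^n(T^\circ,\bC)$ is spanned by a monomial basis of the Milnor algebra of $P_k$. Both spaces have dimension $(k-1)^{n+1}$, so these monomials are independent in cohomology. They include all monomials of degree at most $k-2$.

Now consider the sequence
\[
0\to H^n(T)_{\rm prim}\to H^n(T^\circ)\to H^{n-1}(T_\infty)_{\rm prim}(-1)\to0 .
\]
The left term is a simple rational Hodge structure, and so is the right term if $n\ge2$ \cite[Corollary 10.23]{PS}. We claim that every nonzero rational mixed Hodge substructure $N\subset H^n(T^\circ)$ contains $H^n(T)_{\rm prim}$.

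Otherwise $N$ embeds in the right term, and $F^nN\ne0$. As $P$ is very general, $N$ remains a substructure when $P$ is deformed, and it is constant when $T_\infty$ is kept fixed. Let $\hat P(z_0,\dots,z_{n+1})$ be the homogenization of $P$. A nonzero element of $F^nN$ has the form $\Res(q\Omega/z_0\hat P)$ with $\deg q=2$, and its flat transport along $\hat P+\epsilon z_0v$ stays in $F^n$. Differentiating, we get $\Res(qv\Omega/\hat P^2)\in F^nH^n(T)$ for every $v$ of degree $k-1$. By Griffiths' theorem, $qv$ lies in the Jacobian ideal of $\hat P$. Since $k+1\le(n+2)(k-2)$, Macaulay's theorem puts $q$ in that ideal \cite[Chapter 6]{Vo}. Hence $q=0$, a contradiction.

Choose an open set $U\subset T^\circ$ on which $g$ is a finite \'etale cover of an open set $U'$. The classes whose restriction to $U$ comes from $U'$ form a substructure $N$, which is nonzero by the first step. So for $\omega\in H^0(K_T)$ the holomorphic form $\omega-(\deg g)^{-1}g^*\Tr_g\omega$ is exact on $U$, and therefore zero. Since $K_T=\cO_T(1)$, the map $g$ is birational.
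\end{proof}

\subsection{Geometric genus of very general coverings}
Let $\cE$ be the bundle on $B'$ with fibres $f^*H^0(K_Z)$. It is the $(n,0)$ part of the subvariation of Hodge structure $f^*H^n(Z)\subset H^n(\tS)$. For $v\in V$, viewed as a tangent vector to $B$, let $\theta_v:\cE\to H^{n-1,1}(\tS)$ be the Kodaira--Spencer map. We distinguish two cases.

\begin{proposition}\label{flat}
If $\theta=0$, then $\cE$ is a constant subspace of $H^0(\Omega^n_Y)$.
\end{proposition}

\begin{proof}
The bundle $\cE$ is flat. Let $\cU$ be the largest flat subbundle of $H^{n,0}(\tS_b)$ over the open subset of $B$ where $\tS_b$ is smooth. The orthogonal projection $p_\cU$ onto it is holomorphic. By Lemma~\ref{residues} it suffices to show that $p_\cU$ kills the residues.

The universal divisor in $Y\times B$ is a projective bundle over $Y$. On it, the twist of the relative canonical bundle by $\cO_B(-1)$ is the pull-back of $K_Y+d\pi^*A$. The forms $p_\cU\Res(\sigma/F)$ define a section of this bundle over a Zariski open set. This section is locally square integrable, because $p_\cU$ does not increase fibrewise $L^2$ norms. So it extends, and
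\[
p_\cU\Res(\sigma/F)=\Res(\sigma'/F)
\]
for some $\sigma'$ independent of $F$.

Suppose that $\sigma'\neq0$. Take a general pencil $F_t$ such that $F_0$ has a node at a general point of $Y$. Near the node the fibres are $\{\sum z_i^2=t\}$, with vanishing sphere $\delta_t$ and standard residue form $\omega_t$. Averaging over $SO(n+1)$ shows that any holomorphic $n$-form $\omega$ on the fibre satisfies
\[
\Big|\int_{\delta_t}\omega\Big|\le\|\omega\|\cdot\Big|\int_{\delta_t}\omega_t\Big|\,\|\omega_t\|^{-1},
\]
where $\|\omega_t\|$ is taken on a fixed small ball. The coefficient of $\|\omega\|$ tends to $0$ with $t$. Flat sections of $\cU$ have constant norm and constant periods, so their period on $\delta_t$ is zero. But $\Res(\sigma'/F_t)$ has nonzero period on $\delta_t$ for small $t$, because $\sigma'$ does not vanish at the node. This is a contradiction.
\end{proof}

\begin{proposition}\label{nonflat}
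If $\theta\ne0$, then $f$ is intermediate.
\end{proposition}

\begin{proof}
\emph{Step 1.} The operator $\Pi=(\deg f)^{-1}f^*\Tr_f$ is the orthogonal projection onto $\cE$. For $\sigma$ in a basis of $H^0(K_X+dA)$, put $\omega_\sigma=\pi^*\Res(\sigma/F)$, and consider the rational function $\phi_\sigma=\Pi\omega_\sigma/\omega_\sigma$ on $\cS$. We claim that it is algebraic over $\bC(Y)$.

Take a general $y\in Y$ and a general pencil in $B$ whose members contain $\pi(y)$. It is a Lefschetz pencil on $X$, and all its members are smooth at $\pi(y)$. Along its preimage in $B'$ we have $|\phi_\sigma(y)|\le C\|\omega_\sigma\|$ locally over the pencil. The right side has at most logarithmic growth, because it can be computed on $X$. So $\phi_\sigma(y)$ is locally constant along the preimage, and the claim follows.

\smallskip
\emph{Step 2.} Fix $b'\in B'$ at which $\theta\neq0$. For $x\in\tS_{b'}$, let $V_j(x)\subset V$ consist of the sections vanishing to order at least $j$ at $\pi(x)$. Let $e_x\in\cE_{b'}$ represent evaluation at $x$ for the $L^2$ product, in a local trivialization of $K_{\tS}$. Then $\theta_ve_x\ne0$ for some $x$ and some $v\in V_2(x)$.

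Indeed, suppose not, and let $v(x)\in V_2(x)$ depend holomorphically on $x$. Then $\theta_{v(x)}e_y$ is holomorphic in $(x,\bar y)$ and vanishes for $x=y$, so it vanishes identically. The $e_y$ span $\cE_{b'}$ and the $V_2(x)$ span $V$, so $\theta=0$ at $b'$.

The condition $\theta_ve_x\neq0$ is open. We can therefore choose very general $x\in Y$ and $G_j\in V_j(x)$, $1\le j\le k=n+3$, and a point $b'$ over $[G_1]$, such that $\theta_{G_2}e_x\neq0$. Consider the rational curve
\[
F(t)=\sum_{j=1}^k t^{k-j}G_j
\]
of degree $k-1$ in $B$. At $t=\infty$ it passes through $[G_1]$ in the direction $G_2$. Let $\rho:C\to\bP^1$ be a finite cover of the component of its preimage through $b'$, over which $\cZ$ has a semistable model. Extend $\cE$ to $C$ as the direct image of $\omega_{\cZ/C}$.

The point $x$ lies on every member and is singular only for $t=0$, where it is an isolated singularity. So the total space is normal along $\{x\}\times C$. By Lemma~\ref{regular}, evaluation at $x$ is a morphism
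\[
\cE\longrightarrow\rho^*\cO(k-1).
\]
Its image is a quotient line bundle of $\cE$. By Griffiths' formula the quotient metric has semipositive curvature, and the curvature is positive over $b'$ because $\theta_{G_2}e_x\ne0$. The metric has logarithmic growth, so the image has positive degree (cf.\ \cite{Fj}). Hence at some point of $C$ over $t=0$, evaluation vanishes to order less than $k-1$, measured in $t$.

\smallskip
\emph{Step 3.} Take local coordinates $z$ at $x$, pulled back from $X$. By Step 2 there is a local section $\omega$ of $\omega_{\cZ/C}$ along the fibre over that point such that
\[
f^*\omega=h(z,t^{1/e})\Res\frac{dz}{F(t)},\qquad \operatorname{ord}_th(0,t^{1/e})<k-1,
\]
with $h$ holomorphic. Give $t$ and the $z_i$ weight one, and let $\nu<k-1$ be the order of $h$. Substituting $tz$ for $z$ gives
\[
F(t)=t^k(P(z)+O(t)),\qquad f^*\omega=t^{\nu-2}\big(Q(z)\,\omega_P+o(1)\big).
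\]
Here $P$ is a very general polynomial of degree $k$ up to translation, $Q\ne0$, and $\deg Q\le k-2$.

The hypersurface $T$ defined by $P$ is the exceptional divisor of the blow-up of the family at $(x,0)$. On a suitable model of $\cZ$ it dominates a divisor $W$. After a base change, all divisors over $W$ have multiplicity one in the special fibre, so $f$ is generically \'etale along them. Then $Q\omega_P$ is the pull-back of $t^{2-\nu}\omega|_W$. By Lemma~\ref{tail}, $T\rat W$ is birational.

\smallskip
\emph{Step 4.} By Bertini's theorem $\{G_k=0\}\subset X$ is smooth away from $\pi(x)$. So the family of divisors in $X$ becomes semistable near $t=0$ after blowing up $(\pi(x),0)$. The relative form $t^2\Res(\sigma/F(t))$ is regular on this family. It vanishes on the strict transform of the special fibre, and it restricts to $\sigma(x)\omega_P$ on $T$.

Thus $t^2\omega_\sigma$ is regular along every divisor over $W$. It vanishes along all of them except the copies of $T$ at points of $\pi^{-1}\pi(x)$. Each of the $j\ge1$ copies that lie over $W$ gives a dominant rational self-map of $T$. This map is the identity, since $K_T$ is ample and $T$ has no automorphisms. It follows that $\Tr_f(t^2\omega_\sigma)$ restricts to $j\sigma(x)\omega_P$ on $W$. So $\phi_\sigma$ takes the value $j/\deg f$ on $T$.

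The minimal polynomial of $\phi_\sigma$ over $\bC(Y)$ therefore has this rational root at the very general point $x$. Hence $\phi_\sigma$ is a nonzero constant, and $\omega_\sigma\in\cE$. Since $K_X+dA$ is very ample, the ratios of the $\omega_\sigma$ generate $\bC(S)$.
\end{proof}

\begin{proposition}\label{leaves}
Assume that $h^{j,0}(Y)=0$ for $0<j<n$, that $\cE\neq0$ and that $\theta=0$. Then $f$ is intermediate or extends.
\end{proposition}

\begin{proof}
By Proposition~\ref{flat} there is a nonzero $\alpha\in H^0(\Omega^n_Y)$ that lies in every fibre of $\cE$. On $\cS$, the holomorphic form $\alpha-(\deg f)^{-1}f^*\Tr_f\alpha$ vanishes on the fibres. The fibres carry no holomorphic $j$-forms for $0<j<n$, so this form comes from $B'$. Thus $\alpha$ is the pull-back of a form on $\cZ$. Let $\cF$ be the foliation by curves on $Y$ given by the kernel of $\alpha$.

Suppose that $f$ is not intermediate. Then the variety of triples $(x,y,b')$ with $f_{b'}(x)=f_{b'}(y)$ has a component $\Gamma$, generically finite and dominant over $\cS$ by both projections, on which $\pi(x)\ne\pi(y)$ generically. Let $\bar\Gamma$ be the closure of its image in $Y\times Y$. Two points impose two conditions on $B$, so $\dim\bar\Gamma\ge n+2$.

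The two pull-backs of $\alpha$ to $\bar\Gamma$ agree. Their common kernel has codimension $n$ and lies in $\cF\oplus\cF$. Hence $\dim\bar\Gamma=n+2$, and $\cF\oplus\cF$ is tangent to $\bar\Gamma$. The fibres of either projection of $\bar\Gamma$ are then algebraic leaves of $\cF$. So $\cF$ is defined by a map $g:Y\rat W$ with irreducible general fibres, and $\bar\Gamma$ is a union of products of leaves.

Let $I$ be the variety of $(x,y,b)$ with $x,y\in\tS_b$ and $(x,y)$ in a small dense open subset of $\bar\Gamma$. It is irreducible of dimension $n+\dim B$, and $\Gamma$ dominates it. The part of $I\times_BI$ where the four points have distinct images in $X$ is irreducible of dimension $2n+\dim B$. The rest has dimension at most $n+\dim B$. Hence the general fibre $I_b$ is irreducible, and $f_{b'}(x)=f_{b'}(y)$ at its general point.

Now consider the irreducible variety of $(x,x',y,b)$ with $(x,y,b)\in I$, $(x',y,b)\in I$, $g(x)=g(x')$, and three distinct images in $X$. It dominates $I$ in both ways. It also dominates the irreducible variety of $(x,x',b)$ with $x,x'\in\tS_b$, $g(x)=g(x')$ and $\pi(x)\ne\pi(x')$. So two points of a general fibre of $g|_{\tS_b}$ have the same image under $f_{b'}$ whenever they have distinct images in $X$. Such a fibre has at least two images in $X$, so $f_{b'}$ is constant on it. Thus $f_{b'}$ factors through $g$.
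\end{proof}

The three propositions together give the following.

\begin{theorem}\label{forms}
Let $d\ge n+3$ and let $f:\tS\rat Z$ be a dominant rational map to a smooth projective $n$-fold. Either $f$ is intermediate, or $f^*H^0(K_Z)\subset H^0(\Omega^n_Y)|_{\tS}$. If $h^{j,0}(Y)=0$ for $0<j<n$, then $f$ is intermediate, or $f$ extends, or $p_g(Z)=0$.\qed
\end{theorem}

\section{Rational maps from surfaces}

In this section $n=2$, $d\ge5$ and $q(Y)=0$. Up to the proof of Theorem~\ref{surface}, we consider a family $f:\cS\rat\cZ$ as in \S\ref{setup} whose targets $Z$ are minimal non-rational surfaces with $p_g=q=0$. These are not ruled, so a very general point of $Z$ lies on no rational curve.

\subsection{The target}

\begin{lemma}\label{moduli}
The family $\cZ$ has variation at most $25$. That is, after replacing $B'$, it is birational to the pull-back of a family by a morphism $\mu:B'\to M$ with $\dim M\le25$.
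\end{lemma}

\begin{proof}
A minimal surface of general type has at most $11\chi(\cO)+K^2$ moduli \cite[Theorem 2.5.1]{gp}. Here this number is at most $20$.

Otherwise $Z$ is elliptic over $\bP^1$, say with $r$ multiple fibres, and its Jacobian is a rational elliptic surface. The Jacobian and the $r$ points determine $Z$ up to countably many choices. Weierstrass equations over a fixed $\bP^1$ depend on $11$ parameters. So the variation is at most $11+\max(r-3,0)$, which suffices if $r\le17$.

Let $r>17$. There is a Galois cover $C\to\bP^1$ of genus at least $2$, branched exactly at the $r$ points with indices equal to the multiplicities. It induces an \'etale cover of $Z$, hence a connected \'etale cover $\tS'$ of $\tS_b$ that dominates $C$. Let $Y^\circ\subset Y$ be the open set where $\pi$ is quasi-finite. By the Lefschetz theorem \cite[Part II, \S1.2]{GM}, $\pi_1(\tS_b\cap Y^\circ)=\pi_1(Y^\circ)$. So $\tS'$ is birational to the preimage of $S_b$ in one of countably many smooth projective covers $Y'$ of $Y$.

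As $b$ is very general, Lemma~\ref{residues} applies to $Y'$ and gives $H^1(C)\subset H^1(Y')$. By the Torelli theorem there are only countably many possibilities for $C$. The same then holds for the $r$ points modulo $PGL_2$, and the variation is at most $11$.
\end{proof}

We shall use the following fact: for a birational morphism onto a klt variety, the fibres are rationally chain connected \cite{HM2}. Hence, if a rational map from a klt variety to a projective variety is not regular at a point, the total image of that point is a union of rational curves.

\begin{lemma}\label{rigid}
Let $W$ be a smooth projective surface with $q(W)=0$ and let $C$ be a smooth projective curve. Let $\phi:W\times C\rat Z$ be dominant on $W\times\{c\}$ for general $c$. Then $\phi$ factors through $W$.
\end{lemma}

\begin{proof}
By the fact just recalled, a very general fibre $\Phi$ of $\phi$ is a complete curve that avoids the indeterminacy locus. Let $H$ be very ample on $Z$. Since $q(W)=0$, we have $\phi^*H\sim D_W+D_C$, with effective divisors pulled back from the two factors. The curve $\Phi$ moves in a covering family and dominates $C$, and $\Phi\cdot\phi^*H=0$. So $\deg D_C=0$, and $\phi$ contracts the general curve $\{w\}\times C$.
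\end{proof}

\subsection{Reducible degenerations}
Let $\{d_1,d_2\}=\{2,d-2\}$, and let $F_i\in H^0(X,d_iA)$ and $G\in V$ be very general. The surfaces $\tS_i=\{F_i=0\}\subset Y$ are smooth and irreducible, with $q(\tS_i)=0$. They meet transversally in an irreducible curve $D$, on which $G$ has simple zeros.

The curve $\pi(D)$ has degree at least $6$ and is nondegenerate in the embedding given by $A$. By Castelnuovo's estimate for its Hilbert function,
\begin{equation}\label{27}
\dim V|_D\ge1+3+5+6+6+6=27 .
\end{equation}

An \emph{arc} consists of the family
\[
F_1F_2+s^eG=0
\]
over a small disc $\Delta$, a lift of the punctured disc to $B'$, and a semistable model $\cZ_\Delta$ of the induced family of targets. Let $\eta$ be a section of $\omega^m_{\cZ_\Delta/\Delta}$. The total space of the arc is normal near $\tS_1\cup\tS_2$. By Lemma~\ref{regular}, $f^*\eta$ restricts to a section $\eta_i$ of $m(K_{\tS_i}+D)$. The next proposition is the central step.

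\begin{proposition}\label{poles}
For every arc and every $\eta$, the forms $\eta_1$ and $\eta_2$ have no pole along $D$.
\end{proposition}

\begin{proof}
Suppose that $\eta_1$ has a pole. The other case is symmetric.

\smallskip
\emph{Step 1: deforming the arc with the target fixed.} Let $G$ vary in a small ball $N\subset V$. The lift extends to $\Delta^*\times N$, and its composition with $\mu$ is meromorphic on $\Delta\times N$. The kernel of the differential of this composition along $N$ is a saturated subsheaf of corank at most $25$. It is a subbundle outside codimension two, hence near $(0,G)$.

The subspace $\{v\in V: v|_D\in\bC G|_D\}$ has codimension at least $26$ by \eqref{27}. So we can integrate a suitable section of the kernel. We obtain $G(s,\tau)$, with $\tau$ in a disc $\Delta'$, such that $G(s,0)=G$, $\mu$ does not depend on $\tau$, and
\begin{equation}\label{moves}
\partial_\tau G(0,\tau)|_D\notin\bC\,G(0,\tau)|_D .
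\end{equation}
Let $\cW$ be the family $F_1F_2+s^eG(s,\tau)=0$ over $\Delta\times\Delta'$. Then $f$ is a meromorphic map $\cW\rat\cZ_\Delta$ over $\Delta$.

Let $\xi$ be the meromorphic vector field on $\cW$ that is tangent to the fibres of $f$ and satisfies $\xi(s)=0$ and $\xi(\tau)=1$. If $\omega_0$ is a local generator of $\omega_{\cW/\Delta\times\Delta'}$, then
\[
f^*\eta=h\cdot\big(\iota_\xi(d\tau\wedge\omega_0)\big)^{m}
\]
for a function $h$. By Lemma~\ref{regular}, $h\,\xi^{\otimes m}$ is holomorphic where $\cW\to\Delta\times\Delta'$ is smooth.

Near a point of $D$, write $x=F_2$ and $y=F_1$ in local trivializations. By normality, $h$ and $h\,\xi(\varphi)^m$ are holomorphic for every holomorphic function $\varphi$. Near a point of $D$ with $G\neq0$, the function $h\,(\xi(x)/x)^m$ is holomorphic too, because on the smooth locus $x$ is locally a unit times a power of $s$.

\smallskip
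\emph{Step 2: the restriction to $\tS_1$.} On $\tS_1\times\Delta'$ we get forms $\eta_1(\tau)$. Let $\beta$ be the order of $h$ along $D\times\Delta'$ there. By assumption $\beta<m$. Write $\xi=\partial_\tau+\xi_1$ on $\tS_1\times\Delta'$. Orders of poles are integers and $\beta<m$, so Step 1 shows that $\xi_1$ is holomorphic and tangent to $D$ at the general point of $D\times\Delta'$. Hence $\eta_1\xi_1^{\otimes m}$ is a holomorphic section of $\mathrm{Sym}^m\Omega^1_{\tS_1}(\log D)$, and it vanishes to order at least $\beta$ along $D$.

Put $\omega=\eta_1^{1/m}$. On a resolution of the cyclic cover of $\tS_1$ defined by $\omega$, the form $\iota_{\xi_1}\omega$ is logarithmic, hence closed \cite[3.2.14]{De}. The form $(f^*\eta)^{1/m}$ is closed for each fixed $s\neq0$, being pulled back from a surface. So its limit $\omega-d\tau\wedge\iota_{\xi_1}\omega$ is closed. It follows that $\partial_\tau\omega=0$, that is, $\eta_1$ does not depend on $\tau$.

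Let $L$ be the normal bundle of $D$ in $\tS_1$; it has positive degree. Let $\eta_D\in H^0(D,mK_D-\beta L)$ be the leading coefficient of $\eta_1$. For general $\tau$, put $\xi_D=\xi_1|_D$. Then $\eta_D\xi_D^m$ is a holomorphic section of $-\beta L$. So one of the following holds:
\begin{itemize}
\item[(a)] $\xi_D=0$;
\item[(b)] $\beta=0$, and the $1$-form $\lambda$ on $D$ with $\lambda(\xi_D)=1$ is holomorphic.
\end{itemize}

\smallskip
\emph{Step 3: the zeros of $G$ on $D$.} Let $p=p(\tau)$ be a zero of $G(0,\tau)$ on $D$, with $\tau$ general. If $\eta_D(p)=0$, then $\dot p=0$, since $\eta_D$ is fixed. Otherwise we claim that $\dot p=\xi_D(p)$.

Use $x$, $y$ and $g=G(s,\tau)$ as coordinates on $Y$ near $p$. The family is $xy+s^eg=0$, and each fibre contains the disc
\[
\delta_s=\{y=g=0,\ |x|\le\epsilon\}.
\]
For small $\epsilon$, the function $h$ has $\beta$ zeros on $\delta_0$, all at the centre. So it has $\beta<m$ zeros on $\delta_s$ for small $s$. For $s\ne0$ the fibre is smooth, and a polar curve of $\xi(x)$, $\xi(y)$ or $\xi(g)$ meeting $\delta_s$ would give at least $m$ zeros. Hence these three functions are holomorphic along $\delta_s$.

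Applying $\xi$ to $xy+s^eg=0$ shows that $\xi(g)$ vanishes at the centre of $\delta_s$. So its mean value on $\partial\delta_s$ is zero. Letting $s\to0$, the same holds on $\partial\delta_0$. On $\tS_1$ the function $\xi(g)=\partial_\tau G+\xi_1(G)$ is holomorphic near $p$, because there $h$ is a unit times $x^\beta$. Hence it vanishes at $p$, which is the claim.

In case (a), all the $\dot p$ are therefore zero. In case (b), Abel's theorem gives $\sum_p\lambda(\dot p)=0$. This sum is the number of $p$ with $\eta_D(p)\ne0$, so again all the $\dot p$ are zero. This contradicts \eqref{moves}.
\end{proof}

\begin{lemma}\label{inj}
For every arc there is an index $i$ with the following property. For every $m$, a section $\eta$ of $\omega^m_{\cZ_\Delta/\Delta}$ with $\eta_i=0$ is divisible by $s$.
\end{lemma}

\begin{proof}
Replace $\cZ_\Delta$ by a $\mathbb Q$-factorial relative minimal model, with central fibre $Z_0$ \cite[Chapter 7]{KM}. The pluricanonical sections are unchanged, the pair $(\cZ_\Delta,Z_0)$ is dlt, and the canonical class is semiample by abundance for threefolds. Let $\eta$ be general in a free pluricanonical system, and let $E$ be a component of $Z_0$.

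Choose a divisor $E'$, on some model of the total space of the arc, that dominates $E$. The form $\eta\cdot(ds/s)^m$ has a pole of order exactly $m$ along $E$, hence also along $E'$. The total space with its central fibre $\tS_1+\tS_2$ is a log canonical pair. So $E'$ is a log canonical place of this pair, and its centre is not contained in the zero locus of $f^*\eta$. By Proposition~\ref{poles}, $f^*\eta$ vanishes on $D$. Therefore $E'=\tS_i$ for some $i$.

If $E$ met another component of $Z_0$, then $\eta|_E$ would have a pole of order $m$ along a curve. Its pull-back $\eta_i$ could not then be holomorphic. So $Z_0=E$, and $\tS_i$ dominates $Z_0$. The lemma follows.
\end{proof}

\subsection{Rational maps}

\begin{theorem}\label{surface}
Let $n=2$, $d\ge5$ and $q(Y)=0$. Let $f:\tS\rat Z$ be a dominant rational map to a smooth projective surface. Then $Z$ is rational, or $f$ is intermediate, or $f$ extends.
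\end{theorem}

\begin{proof}
We have $q(Z)=0$. By Theorem~\ref{forms} we may assume that $Z$ is minimal and non-rational with $p_g(Z)=0$. We show that $f$ extends.

Take a very general $b'\in B'$ over $[G]$. Take an arc on the component through $b'$ of the preimage of the pencil $\langle F_1F_2,G\rangle$. Number the two surfaces so that $i=1$ in Lemma~\ref{inj}. Choose a very general $F_2'\in H^0(X,d_2A)$. Let $\Lambda\subset B$ be the line $F_1\cdot\langle F_2,F_2'\rangle$, and let $\Sigma$ be the plane spanned by $\Lambda$ and $[G]$.

Let $\rho:\Sigma'\to\Sigma$ be a generically finite morphism from a smooth projective surface that dominates the component through $b'$ of the preimage of $\Sigma$. Choose it so that $\cZ$ has a weakly semistable model over $\Sigma'$ \cite{AK}. The direct images $\cE_m$ of $\omega^m_{\cZ/\Sigma'}$ are nef vector bundles for all $m\geq1$, and they commute with restriction to general curves \cite[Theorem 1.6 and its proof]{Fu}. The curve $\rho^{-1}(\Lambda)$ supports a nef and big divisor, so it is connected.

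\smallskip
\emph{Step 1: the family is isotrivial over $\Sigma'$.} A point $c\in\rho^{-1}(\Lambda)$ lies over a product $F_1F_2^c$. The family $\cS_{\Sigma'}\to\Sigma'$ is smooth along $\tS_1\setminus\{F_2^c=0\}$. So Lemma~\ref{regular} gives a restriction map
\[
r_c:\cE_m|_c\longrightarrow H^0\big(\tS_1\setminus\{F_2^c=0\},\,mK_{\tS_1}\big).
\]

Let $C$ be the normalization of a component of $\rho^{-1}(\Lambda)$, and let $w\in\tS_1$ be general. We claim that evaluating $r_c$ at $w$ defines a morphism $\cE_m|_C\to\cO_C$. This is clear if $\rho$ contracts $C$. Otherwise the very general points of $C$ are endpoints of arcs. By Proposition~\ref{poles}, the section $r$ on $\tS_1\times C$ then has no pole along $\{F_2^c=0\}$, and the claim follows.

A morphism from a nef bundle on $C$ to $\cO_C$ is zero or surjective. Applying this to linear combinations of the evaluations, we see that the rank of $r_c$ is constant on $C$. By connectedness it is constant on $\rho^{-1}(\Lambda)$. The section $F_2$ is very general in its pencil, so our first arc ends at a very general point of one of the components. There $r_c$ is injective by Lemma~\ref{inj}. Hence $r_c$ is injective for all $c$, and $\cE_m|_C$ is trivial for all $C$.

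Thus $\det\cE_m\cdot\rho^*\Lambda=0$, and so $\kappa(\det\cE_m)\le0$ for all $m$. For a family whose general fibre has a good minimal model, Kawamata's theorem \cite[Theorem 1.1]{Ka} says that $\kappa(\det\cE_m)$ is at least the variation for some $m$. So the variation over $\Sigma'$ is zero. After replacing $\Sigma'$, we may take $Z\times\Sigma'$ as our model, and the argument above applies to it. We now have a map
\[
f:\cS_{\Sigma'}\rat Z .
\]

\smallskip
\emph{Step 2: this map factors through $Y$.} For each component $C$ as above, $f$ restricts to a rational map on the divisor $\tS_1\times C$. It is dominant on the general $\tS_1\times\{c\}$, because $r_c$ is injective and $\kappa(Z)\ge0$. By Lemma~\ref{rigid} it comes from a dominant map $f_C:\tS_1\rat Z$.

Let $w\in\tS_1$ be very general, so that no $f_C(w)$ lies on a rational curve. The fibre of $\cS_{\Sigma'}\to Y$ over $w$ is $\{w\}\times\rho^{-1}(\Lambda)$. The space $\cS_{\Sigma'}$ is smooth at $(w,c)$ unless $F_2^c(w)=0$. In that case $c$ lies over a general point of $\Lambda$, and $\cS_{\Sigma'}$ is locally the product of $\{xy=s^e\}$ with a smooth space. So $\cS_{\Sigma'}$ is klt along the fibre.

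For $c\in C$, the total image of $(w,c)$ contains $f_C(w)$. It is therefore not a union of rational curves, and $f$ is regular at $(w,c)$. Thus $f$ is regular along the whole fibre and contracts it to a point.

The nearby fibres of $\cS_{\Sigma'}\to Y$ are preimages of lines of $\Sigma$, so they are complete and connected. They map into an affine open subset of $Z$, so they are contracted too. Hence $f$ factors through a rational map $Y\rat Z$. This proves the theorem for the very general point of $\Sigma'$, which suffices by \S\ref{setup}.
\end{proof}

\begin{corollary}\label{fields}
Let $n=2$, $d\ge5$ and $q(Y)=0$. Assume that $Y$ is rationally connected or has Picard number one. Then the non-rational fields between $\bC$ and $\bC(\tS)$ are exactly those containing $\bC(S)$.
\end{corollary}

\begin{proof}
Subfields of transcendence degree one are rational, since $q(\tS)=0$. Subfields containing $\bC(S)$ are not rational, since $S$ is of general type. It remains to see that $Y$ dominates no non-ruled surface. This is clear if $Y$ is rationally connected. In general, a very general fibre of such a map is a complete curve avoiding the indeterminacy locus. It is then disjoint from a nonzero effective divisor, which is impossible if the Picard number is one.
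\end{proof}

\begin{corollary}\label{examples}
\emph{(1)} Let $Y\to\bP^3$ be a cyclic cover of degree $k$ branched along a smooth surface, and let $S$ be very general of degree $d\ge5$. The non-rational surfaces dominated by $\tS$ are, birationally, its quotients by the subgroups of $\mathbb Z/k$.

\emph{(2)} For every finite group $G$ there is a surface with a faithful $G$-action whose non-rational subfields are exactly the fixed fields of the subgroups of $G$.
\end{corollary}

\begin{proof}
In (1), the non-invariant cohomology of $Y$ is supported on the affine complement of the ramification divisor, so it vanishes in degrees less than $3$. Hence $b_1(Y)=0$ and $b_2(Y)=1$. For (2), take a smooth complete intersection threefold $Y$ on which $G$ acts freely \cite{Se}, and put $X=Y/G$. In both cases Corollary~\ref{fields} applies.
\end{proof}

\begin{remark}\rm
Maps that extend do occur, for instance when $Y=Z\times\bP^1$. The bound in Theorem~\ref{forms} is sharp for $n=1$, as isogenies of plane cubics show. Theorem~\ref{surface} fails for $d=3$. Indeed, the double cover of a cubic surface branched along a quadric is a K3 surface with a genus one fibration, and it dominates its Jacobian surface by maps of large degree. We leave the case $d=4$ open. It contains the question whether a very general quartic surface has a dominant rational self-map of degree greater than one.
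\end{remark}

\end{document}
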